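\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\title{Stabilization of an isolated three-dimensional viscous heat-conducting fluid with nonmonotone equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weak solutions of the Navier--Stokes--Fourier system in a bounded three-dimensional vessel with rigid, thermally insulating walls. The data are arbitrarily large. The pressure is $p_0(\rho)+p_1(\rho)\theta$, with or without a radiation term, and need not increase with the density. For the van der Waals law, and for the Skyrme-type laws of nuclear matter, we prove that every global weak solution selects a single thermodynamic equilibrium. The kinetic energy tends to zero; the temperature, the pressure and the amount of each phase converge; and the density converges along almost every particle path. Unless the limit is degenerate in an explicit sense, almost every particle also comes to rest and the density converges strongly to one static phase mixture.
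\end{abstract}

\section{Introduction}

A viscous heat-conducting fluid left alone in a closed vessel is expected to reach equilibrium. For large weak solutions in three dimensions this is known when the pressure increases with the density $\rho$; see \cite{FP07,FPr}, as well as \cite{FP99} for barotropic flows and \cite{FLS} for heated vessels. Monotonicity is used there both to obtain compactness of the density and to identify the limit. It excludes fluids that can change phase, such as the van der Waals fluid and nuclear matter \cite{D01}, whose pressure has the form
\begin{equation}\label{pi}
\pi(\rho,\theta)=p_0(\rho)+p_1(\rho)\theta
\end{equation}
with nonmonotone isotherms. Here $\theta$ is the temperature.

There is a three-dimensional existence theory for nonmonotone pressures \cite{F04,DF04,BJ,BJW}, but the large-time results known to us are one-dimensional. Our starting point is the work of Ducomet and Zlotnik \cite{DZ}. They treat the law (\ref{pi}) with large data and prove that the specific volume of each particle converges. In their problem the temperature is prescribed at one end and the stress at the other, so the final temperature and pressure are known in advance. For thermoviscoelastic solids, the earlier papers \cite{RZ,HL,SZZ} obtained convergence of the strain only when $p_0=0$, as is pointed out in \cite{DZ}. Uniform bounds for an insulated fluid under constant pressure are proved in \cite{W}, and stability of two-phase states under small perturbations in \cite{HK,CPSW}.

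In an isolated vessel neither the final temperature nor the final pressure is known. With three phases present, the equilibria of given mass and energy in general form a two-parameter family, even after spatial rearrangements are identified. Fixing the entropy still leaves a curve, so the invariance principle does not give convergence. The same difficulty arises for an isothermal bar with fixed ends \cite{AB,P87,NCP,BS}. It is a real one: Park and Pego \cite{PP} found solutions of a simplified model that oscillate forever.

We prove that in three dimensions, for the van der Waals and Skyrme-type laws, every weak solution nevertheless has a single limiting temperature, pressure and phase composition. The pointwise stabilization of \cite{DZ} holds along almost every particle path. The proof has three parts. First, the entropy production controls the total mass exchanged between the phases. Second, once the mass of each phase is fixed, only finitely many equilibria remain; we show this by examining the poles of a hypothetical complex curve of equilibria. Third, near a nondegenerate limit the velocity is a material derivative plus a field that is integrable in time. This stops the particles and prevents the phases from mixing.

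We borrow several ideas. Pressure estimates through the Bogovskii operator, and the use of the functional $E-\Theta S$, are standard in \cite{FP99,FPr}. Combining the stabilization of phase fractions with a condition on the branches of the isotherm goes back to \cite{AB,P87,NCP}. The logarithmic functional in the third part is a corrected form of the one in \cite{CDL,BC}.

\section{Statement of the problem and main results}

Let $\Omega\subset\R^3$ be a bounded $C^2$ domain of volume $V$. The density $\rho$, velocity $u$ and temperature $\theta$ satisfy
\begin{equation}\label{nsf}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\[1mm]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=\dv\mathbb S,\\[1mm]
(\rho e)_t+\dv(\rho eu)-\dv(\kappa(\theta)\nabla\theta)=\mathbb S:\nabla u-p\dv u,
\end{array}\right.
\end{equation}
with $u=0$ and zero heat flux on $\partial\Omega$. The viscous stress is
\[
\mathbb S=\mu(\theta)\big(\nabla u+\nabla u^T-\tfrac23\dv u\,\mathbb I\big)+\zeta(\theta)\dv u\,\mathbb I .
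\]
The coefficients $\mu\in C^1[0,\infty)$ and $\zeta,\kappa\in C[0,\infty)$ obey the growth conditions customary in the three-dimensional theory:
\begin{equation}\label{coef}
\mu\ge c(1+\theta),\quad |\mu'|\le C,\quad 0\le\zeta\le C(1+\theta),\quad \kappa\ge c(1+\theta^2).
\end{equation}
Throughout, $c$ and $C$ are positive constants independent of time.

The density takes values in $[0,\rho^*)$, where $\rho^*\le\infty$. Let $p_0,p_1\in C^1[0,\rho^*)$ with $p_0(0)=p_1(0)=0$ and $p_1\ge0$. Fix $r_0\in(0,\rho^*)$ and put $H_i(r)=r\int_{r_0}^rp_i(z)z^{-2}dz$, $H_i(0)=0$. For constants $c_V>0$ and $a\ge0$, the pressure, internal energy and entropy are given by
\begin{gather*}
p=\pi(\rho,\theta)+\tfrac a3\theta^4,\qquad
\rho e=H_0(\rho)+c_V\rho\theta+a\theta^4,\\
\rho s=c_V\rho\log\theta-H_1(\rho)+\tfrac43a\theta^3 .
\end{gather*}
We assume that at high density one of the following holds:
\begin{align}
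&\rho^*=\infty,\quad p_0(r)\asymp r^\gamma,\quad p_1(r)=O(r^\beta)\ \text{ as }r\to\infty,\quad \gamma\ge2,\ 1\le\beta<\gamma;\label{soft}\\
&\rho^*<\infty,\quad p_0\text{ is bounded},\quad p_1(r)\asymp(\rho^*-r)^{-1}\ \text{ as }r\to\rho^*.\label{hard}
\end{align}
In case (\ref{hard}) we set $\gamma=2$. No monotonicity is required.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\langle f\rangle=V^{-1}\int_\Omega f$. A function $h\in C^1[0,\rho^*)$ is \emph{admissible} if it is constant near $\rho^*$. Limits as $t\to\infty$ are taken outside a null set of times.

\medskip\noindent{\bf Weak solutions.}
A triple $(\rho,u,\theta)$ is a \emph{weak solution} if it has the following properties.

(i) $0\le\rho<\rho^*$ and $\theta>0$ a.e., and for all $T>0$
\begin{gather*}
\rho\in C([0,T];L^1),\qquad u\in L^2(0,T;H^1_0),\\
\theta,\log\theta\in L^2(0,T;H^1),\qquad p\in L^1((0,T)\times\Omega).
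\end{gather*}

(ii) The momentum equation holds in distributions. With $\rho,u$ extended by zero, the equation
\begin{equation}\label{ren}
h(\rho)_t+\dv(h(\rho)u)=\big(h(\rho)-\rho h'(\rho)\big)\dv u
\end{equation}
holds in distributions on $(0,\infty)\times\R^3$, for $h(r)=r$ and for all admissible $h$.

(iii) The mass $M=\int_\Omega\rho>0$ and the energy $E=\int_\Omega(\frac12\rho|u|^2+\rho e)$ are finite and constant for a.e.\ $t$. The entropy $S(t)=\int_\Omega\rho s$ is such that $S(t)-\int_0^tD$ agrees a.e.\ with a nondecreasing real function on $[0,\infty)$, where
\[
D(t)=\int_\Omega\Big(\frac{\mathbb S:\nabla u}{\theta}+\frac{\kappa|\nabla\theta|^2}{\theta^2}\Big)dx .
\]

Note that $M<\rho^*V$. Classical solutions have these properties. So do the variational solutions of Feireisl \cite{F04} (see also \cite{DF04}), which are constructed for large data and laws of type (\ref{soft}) with $a>0$, under further growth conditions. We know of no published large-data existence theorem in case (\ref{hard}). No existence result is used below: our statements concern every weak solution, however obtained.

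\medskip\noindent{\bf Equilibria.}
Let $\nu_t$ be the distribution of the values of the density, that is, the measure on the compact interval $[0,\rho^*]$ with
\[
\nu_t(h)=\int_\Omega h(\rho(t,x))\,dx .
\]
Measures carry the weak topology, for which we fix a metric. The curve $\nu_t$ is continuous. Let $\omega$ be its nonempty set of limit points as $t\to\infty$.

For $\Theta>0$ and $P\in\R$, the set of \emph{phases} is
\[
Z(\Theta,P)=\{r\in[0,\rho^*):\ \pi(r,\Theta)=P\}.
\]
It is compact. A measure $\nu\ge0$ is an \emph{equilibrium} if, for some $\Theta>0$ and $P$,
\begin{equation}\label{eq}
\begin{gathered}
\supp\nu\subset Z(\Theta,P),\qquad \nu(1)=V,\qquad \nu(r)=M,\\
\nu(H_0)+c_VM\Theta+aV\Theta^4=E .
\end{gathered}
\end{equation}
Then $\nu$ determines $\Theta$ and $P$, and its entropy is
\[
S[\nu]=c_VM\log\Theta-\nu(H_1)+\tfrac43aV\Theta^3 .
\]
Every function $\rho_S$ with distribution $\nu$ gives a static solution $(\rho_S,0,\Theta)$.

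An equilibrium whose phases $r_1,\dots,r_k>0$ carry masses $m_1,\dots,m_k$, and which may also contain vacuum, solves
\begin{equation}\label{sys}
\begin{gathered}
\pi(r_j,\Theta)=P\quad(1\le j\le k),\qquad P\Big(V-\sum_j\frac{m_j}{r_j}\Big)=0,\\
\sum_jm_j\frac{H_0(r_j)}{r_j}+c_VM\Theta+aV\Theta^4=E .
\end{gathered}
\end{equation}
The following condition will be verified for the physical laws in theorem \ref{th2}.
\begin{itemize}
\item[(N)] The number of points of $Z(\Theta,P)$ is bounded independently of $(\Theta,P)$. For any positive $m_1,\dots,m_k$ with sum $M$, system (\ref{sys}) has finitely many solutions $(r_1,\dots,r_k,\Theta,P)\in(0,\rho^*)^k\times(0,\infty)\times\R$.
\end{itemize}

We call an equilibrium \emph{regular} if $P\ne0$, if $\pi_r(\cdot,\Theta)\neq0$ on $Z(\Theta,P)=\{r_1,\dots,r_k\}$, and if
\begin{equation}\label{J}
J:=(c_VM+4aV\Theta^3)\sigma_0+\Theta(\sigma_0\sigma_2-\sigma_1^2)\ne0 .
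\end{equation}
Here
\[
\sigma_l=\sum_j\frac{m_j\,p_1(r_j)^l}{r_j^2\,\pi_r(r_j,\Theta)},\qquad m_j=r_j\nu(\{r_j\})\ge0 .
\]

\medskip\noindent{\bf Particles.}
Lagrangian mass coordinates are replaced by a \emph{flow measure}. This is a measure $\PP$ on $C([0,\infty);\overline\Omega)$, concentrated on locally absolutely continuous solutions of $\dot X_t=u(t,X_t)$, under which $X_t$ has law $\rho(t,x)dx$ for every $t$. Each weak solution has at least one flow measure (see the Appendix). The results hold for all of them.

\begin{theorem}\label{th1}
Assume (\ref{coef}) and either (\ref{soft}) or (\ref{hard}). Let $(\rho,u,\theta)$ be any weak solution.

1. The kinetic energy tends to zero, and every $\nu\in\omega$ is an equilibrium with $S[\nu]=\lim_{t\to\infty}S(t)$.

2. If (N) holds, there is a single equilibrium $\nu$, with parameters $\Theta,P$, such that as $t\to\infty$
\begin{gather}
\nu_t\to\nu,\qquad \|\rho(\theta-\Theta)\|_1+a\|\theta-\Theta\|_4\to0,\label{c1}\\
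\int_t^{t+1}\Big(\|\theta-\Theta\|_{H^1}^2+\big\|p-P-\tfrac a3\Theta^4\big\|_1\Big)d\tau\to0 .\label{c2}
\end{gather}
Moreover
\begin{equation}\label{c3}
\rho(t,X_t)\to\rho_\infty(X)\in Z(\Theta,P)\quad\text{for $\PP$-a.e.\ path }X,
\end{equation}
and $\PP\{\rho_\infty=r\}=r\nu(\{r\})$ for each phase $r$.

3. If $\omega$ contains a regular equilibrium $\nu$, the conclusions of Claim 2 hold whether or not (N) does. In addition, there is a function $\rho_S:\Omega\to Z(\Theta,P)$ such that
\begin{equation}\label{c4}
\|\rho(t)-\rho_S\|_\gamma\to0\quad\text{as }t\to\infty .
\end{equation}
For $\PP$-a.e.\ path the limit $X_\infty=\lim X_t\in\Omega$ exists, and $\rho_\infty(X)=\rho_S(X_\infty)$.
\end{theorem}

\noindent{\bf Remarks.}

1. If $\pi_r>0$ at every phase with $m_j>0$, then $J>0$ by the Cauchy--Schwarz inequality. So Claim 3 covers every mixture of stable and metastable phases whose pressure $P$ is neither zero nor a critical value of the isotherm. Spinodal phases are allowed too, unless $J=0$.

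2. The limit need not obey Maxwell's rule, since every equilibrium is realized by a static solution.

\medskip
The hypothesis of Claim 3 can be guaranteed through the entropy alone.

\begin{proposition}\label{pr1}
Let $\nu^*$ be a regular equilibrium with temperature $\Theta^*$ and exactly two atoms. Suppose that it obeys Maxwell's rule: $H_0+\Theta^*H_1\ge\ell$ for an affine function $\ell$, with equality precisely at these atoms. Then there is $\delta>0$ such that Claim 3 applies to every weak solution with the same mass and energy and with $S(0+)>S[\nu^*]-\delta$.
\end{proposition}

For the physical equations of state, Claim 2 is unconditional.

\begin{theorem}\label{th2}
Condition (N) holds for all $E$ and all $0<M<\rho^*V$ in each of the following cases. Hence, under (\ref{coef}), every weak solution satisfies (\ref{c1})--(\ref{c3}).

1. The van der Waals law
\[
\pi=\frac{R\rho\theta}{1-b\rho}-A\rho^2,\qquad \rho^*=1/b,
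\]
with any $R,A,b,c_V>0$ and $a\ge0$.

2. Laws of type (\ref{soft}) given by finite sums
\[
p_0=\sum_iA_i\rho^{\gamma_i},\qquad p_1=R\rho+\sum_iB_i\rho^{\beta_i}\ge0,
\]
with real coefficients and rational exponents $\gamma_i\in(1,\gamma]$, $\beta_i\in(1,\beta]$, provided that either $a>0$ and $4\beta<3\gamma+1$, or $a=0$ and $c_V(\gamma-\beta)>R$.
\end{theorem}

The second case allows any number of phases. It includes the Skyrme law $\pi=R\rho\theta-A\rho^2+B\rho^\gamma$ with $B>0$, rational $\gamma>2$ and $c_V\ge R$, with or without radiation.

\medskip\noindent{\bf Remark.}
When the limit is not regular, we prove (\ref{c1})--(\ref{c3}) under (N), but we do not assert that the spatial pattern of the phases converges. Unlike \cite{DZ}, we do not include a body force.

\section{Proof of the results}

Claim 1 of theorem \ref{th1} is obtained in lemmas \ref{l1}--\ref{l3}, Claim 2 in lemmas \ref{l4}--\ref{l6}, and Claim 3 in lemmas \ref{l7}--\ref{l9}. Proposition \ref{pr1} and theorem \ref{th2} come last. The standard tools (T1)--(T5) are stated in the Appendix. Constants may depend on the solution.

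\subsection{A priori estimates and proof of theorem \ref{th1}}

Under either (\ref{soft}) or (\ref{hard}), the functions $\pi,H_0,H_1$ are bounded below, and
\begin{gather}
\pi(r,\theta)\to\infty\ \text{ as }r\to\rho^*,\ \text{ uniformly for $\theta$ bounded away from }0,\label{coer}\\
r^\gamma+|H_0(r)|\le C(1+|\pi(r,\theta)|),\qquad |H_1(r)|\le C(1+|\pi(r,\theta)|+|\log\theta|).\label{dom}
\end{gather}
For the last bound in case (\ref{hard}), use $H_1\le C(1+\log^+p_1)$ and $\log p_1\le\theta p_1-\log\theta$. We write $\overline f=M^{-1}\int_\Omega\rho f$ for mass averages. Without arguments, $\pi$ means $\pi(\rho,\theta)$.

\begin{lemma}\label{l1}
We have $D\in L^1(0,\infty)$, the limit $S_\infty=\lim S(t)$ is finite, and for a.e.\ $t$
\begin{gather}
\|\rho\|_\gamma+\|\rho|u|^2\|_1+a\|\theta\|_4+|\overline{\log\theta}|\le C,\qquad c\le\overline\theta\le C,\label{b1}\\
\|u\|_{H^1}^2+\|\theta-\overline\theta\|_{H^1}^2+\|\log\theta-\overline{\log\theta}\|_{H^1}^2+a\|\theta-\overline\theta\|_4^4\le CD,\label{b2}\\
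\|\rho u\|_{3/2}^2+\|\rho u\otimes u\|_{6/5}\le CD .\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
The energy bounds $\|\rho\|_\gamma$, $\|\rho|u|^2\|_1$, $a\|\theta\|_4$ and $\overline\theta$. Since $\overline{\log\theta}\le\log\overline\theta$ and $H_1\ge-C$, the entropy is bounded above. This gives the first two assertions. The lower bound on $S$ gives $\overline{\log\theta}\ge-C$, and hence $\overline\theta\ge c$.

By (\ref{coef}) and the identity
\[
\tfrac12\big\|\nabla u+\nabla u^T-\tfrac23\dv u\,\mathbb I\big\|_2^2=\|\nabla u\|_2^2+\tfrac13\|\dv u\|_2^2,
\]
$D$ controls the squared $L^2$ norms of $\nabla u$, $\nabla\theta$ and $\nabla\log\theta$. Poincar\'e's inequality holds uniformly with mass averages, because $\|\rho\|_2\le C$. Next, $a\|\theta-\overline\theta\|_4^4\le C\min(1,D^2)\le CD$. Finally, (\ref{b3}) follows from $\|\rho\|_2\le C$ and $\|u\|_6^2\le CD$.
\end{proof}

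The next lemma shows that the pressure becomes uncorrelated with every function of the density. Put $K(t)=\|\rho u(t)\|_1$, so that $K\le C\min(1,\sqrt D)$.

\begin{lemma}\label{l2}
Let $h_0,h_1$ be admissible. Let $\vartheta$ be bounded and locally absolutely continuous on $[T,\infty)$, with $|\vartheta'|\le C\sqrt D$. Set $h=h_0(\rho)+\vartheta(t)h_1(\rho)$ and $f=h-\langle h\rangle$. Then for a.e.\ $T<s<t$
\begin{equation}\label{cor}
\Big|\int_s^t\!\!\int_\Omega\pi f\Big|\le C\Big(K(s)+K(t)+\int_s^t\big(D+\sqrt D\,\|f\|_2\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=\mathcal Bf$, where $\mathcal B$ is the Bogovskii operator (T1). Since $f$ is bounded, $\|\varphi\|_\infty+\|\nabla\varphi\|_6\le C$. By (\ref{ren}) and the embedding $W^{1,6/5}\subset L^2$, the norm of $f_t$ in $(W^{1,6/5}(\Omega))^*$ is at most $C\sqrt D$. Hence $\|\varphi_t\|_6\le C\sqrt D$. As shown in the Appendix, $\varphi$ may be used in the momentum equation:
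\[
\int_s^t\!\!\int_\Omega pf=\int_\Omega\rho u\cdot\varphi\,\Big|_s^t+\int_s^t\!\!\int_\Omega\big((\mathbb S-\rho u\otimes u):\nabla\varphi-\rho u\cdot\varphi_t\big).
\]
By (\ref{b3}), the two inertial terms under the time integral are $O(D)$. From $|\mathbb S|\le C(1+|\theta-\overline\theta|)|\nabla u|$ we get
\[
\Big|\int_\Omega\mathbb S:\nabla\varphi\Big|\le C\sqrt D\,\|f\|_2+CD .
\]
The same bound holds for $a\int_\Omega\theta^4f=a\int_\Omega(\theta^4-\overline\theta^4)f$, by (\ref{b2}) and
\begin{equation}\label{rad}
|\theta^4-\overline\theta^4|\le C\big(|\theta-\overline\theta|+|\theta-\overline\theta|^4\big).
\end{equation}
These estimates give (\ref{cor}).
\end{proof}

\begin{lemma}\label{l3}
Let $t_n\to\infty$ and $\nu_{t_n}\to\nu$. Then $\nu$ is an equilibrium and $S[\nu]=S_\infty$. If the $t_n$ avoid a fixed null set, then at these times
\begin{equation}\label{pt}
\|\rho|u|^2\|_1+\|\rho(\theta-\Theta)\|_1+a\|\theta-\Theta\|_4+\int_{\{\rho>L\}}\rho^\gamma\to0
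\end{equation}
for every $L\in(\max\supp\nu,\rho^*)$.
\end{lemma}

\begin{proof}
1. Denote by $[g]_n=\int(1-|t-t_n|)_+\,g(t)\,dt$ a weighted time average; then $[D]_n\to0$. For admissible $h$, equation (\ref{ren}) gives $|\frac d{dt}\nu_t(h)|\le C\sqrt D$. Such $h$ are dense in $C[0,\rho^*]$, so $\nu_t\to\nu$ uniformly for $|t-t_n|\le1$.

Put $\Pi_n(h)=[\int_\Omega\pi h(\rho)]_n$. Since $\pi\ge-C$, we have $[\|\pi\|_1]_n\le\Pi_n(1)+C$. Averaging (\ref{cor}) over $s\in(t_n-1,t_n)$ and $t\in(t_n,t_n+1)$ therefore gives
\begin{equation}\label{Pin}
\Pi_n(h)=V^{-1}\nu(h)\,\Pi_n(1)+o(1)\big(1+|\Pi_n(1)|\big)
\end{equation}
for admissible $h$. Pass to a subsequence with $[\overline\theta]_n\to\Theta>0$. If $h$ vanishes near $\rho^*$, then (\ref{b2}) and the form (\ref{pi}) yield
\begin{equation}\label{Pin2}
\Pi_n(h)\to\nu\big(h\,\pi(\cdot,\Theta)\big).
\end{equation}
Some such $h$ has $\nu(h)>0$, because $\nu(r)\le M<\rho^*V$. So (\ref{Pin}) shows that $\Pi_n(1)$ is bounded, and we may assume $\Pi_n(1)\to PV$. Then $\Pi_n(h)\to P\nu(h)$ for all admissible $h$. Comparison with (\ref{Pin2}) gives $\pi(\cdot,\Theta)=P$ on $\supp\nu\cap[0,\rho^*)$.

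The averages $[\|\pi\|_1]_n$ are bounded and $|\{\theta<\overline\theta/2\}|\le CD$. By (\ref{coer}), $\nu$ has no atom at $\rho^*$. Hence $\supp\nu\subset Z(\Theta,P)$.

2. Take an admissible $h\ge0$ that vanishes on $\supp\nu$ and equals $1$ on $[L,\rho^*]$. Since $\Pi_n(h)\to0$ and $\pi\ge-C$,
\[
\Big[\int_{\{\rho>L\}}(1+|\pi|)\Big]_n\to0 .
\]
With (\ref{dom}) and $\|\log\theta\|_2\le C(1+\sqrt D)$, this implies $[|\nu_t(g)-\nu(g)|]_n\to0$ for $g=r,H_0,H_1$. Thus $\nu(r)=M$. Energy conservation, lemma \ref{l1} and (\ref{rad}) give
\[
\big[\,|E-\nu(H_0)-c_VM\overline\theta-aV\overline\theta^4|\,\big]_n\to0 .
\]
So $\overline\theta$ converges in the mean to a constant, which must be $\Theta$, and (\ref{eq}) holds. In particular $\Theta$ and $P$ do not depend on the subsequence.

Both $\theta-\Theta$ and $\log\theta-\overline{\log\theta}$ now tend to zero in the weighted space-time measure. Hence the bounded function $\overline{\log\theta}$ tends to $\log\Theta$ in the mean. It follows that $S_\infty=\lim[S]_n=S[\nu]$.

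3. Put $F=H_0+\Theta H_1$. Outside the null set in (iii), the relation $E-\Theta S(t_n)\to E-\Theta S[\nu]$ says that, at $t=t_n$,
\begin{multline*}
\int_\Omega\Big(\tfrac12\rho|u|^2+c_V\rho\big(\theta-\Theta-\Theta\log\tfrac\theta\Theta\big)+\tfrac a3(\theta-\Theta)^2(3\theta^2+2\theta\Theta+\Theta^2)\Big)\\
+\nu_{t_n}(F)-\nu(F)\to0 .
\end{multline*}
The three integrands are nonnegative, and $\liminf\nu_{t_n}(F)\ge\nu(F)$ because $F$ is bounded below. So each integral tends to zero and $\nu_{t_n}(F)\to\nu(F)$. As $F\ge cr^\gamma-C$, we obtain (\ref{pt}).
\end{proof}

Every sequence of times has a subsequence along which $\nu_t$ converges, so Claim 1 is proved.

We next bound the total time that the fluid spends away from the phases. For a closed set $G\subset[0,\rho^*]$ put
\[
Y_G(t)=\int_{\{\rho\in G\}}(1+|\pi|)\,dx .
\]
The point of the following estimate is that it does not depend on the length of the time interval.

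\begin{lemma}\label{l4}
Let $\nu\in\omega$ have parameters $\Theta,P$, and let $G$ be closed and disjoint from $Z=Z(\Theta,P)$. There are a neighbourhood $U$ of $\nu$, a time $T$, and a function $\varepsilon(s)$ tending to $0$ as $s\to\infty$, such that
\[
\int_s^tY_G\le\varepsilon(s)\quad\text{whenever }T\le s<t\text{ and }\nu_\tau\in U\text{ for all }\tau\in[s,t].
\]
\end{lemma}

\begin{proof}
Choose an admissible $h$ with $|h|\le1$ that vanishes near $Z$, satisfies $h\cdot(\pi(\cdot,\Theta)-P)\ge0$, has modulus $1$ on $G$, and equals $1$ on some interval $[L,\rho^*]$ with $L<\rho^*$. Put $Y=\int_\Omega(1+|\pi|)|h(\rho)|$. Then $Y\ge Y_G$, and $Y$ is locally integrable.

By (\ref{coer}) and compactness there are $c_0,\delta_0\in(0,1)$ such that
\[
(\pi(r,\theta)-P)h(r)\ge c_0(1+|\pi(r,\theta)|)|h(r)|\quad\text{for all $r$, if }|\theta-\Theta|\le2\delta_0 .
\]
For other $\theta$ the inequality holds up to an error $C(1+\theta)$. For $r\ge L$ this follows from $\pi\ge-C$, and for $r<L$ from $|\pi|\le C(1+\theta)$. If $|\overline\theta-\Theta|\le\delta_0$ and $|\theta-\Theta|>2\delta_0$, then $1+\theta\le C|\theta-\overline\theta|^2$. Therefore
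\begin{equation}\label{sign}
\int_\Omega(\pi-P)h(\rho)\ge c_0Y-CD\qquad\text{when }|\overline\theta-\Theta|\le\delta_0 .
\end{equation}

Let $0<\delta\le\delta_0$. We can choose $U$ and $T$ so that, for a.e.\ $t\ge T$ with $\nu_t\in U$,
\[
|\overline\theta-\Theta|\le\delta,\qquad|\langle h(\rho)\rangle|\le\delta,\qquad\int_{\{\rho<L\}}|\pi(\rho,\Theta)-P|\le\delta .
\]
The first bound comes from (\ref{pt}), and the other two from $\supp\nu\subset Z$. At such times $\|\pi-P\|_1\le C(Y+\delta+\sqrt D)$ and $|\langle h(\rho)\rangle|\le\min(\delta,Y/V)$. Hence
\[
|\langle h(\rho)\rangle|\,\|\pi-P\|_1\le C\delta Y+C\sqrt{DY},
\]
with $C$ independent of $\delta$. Fix $\delta$ small. By (\ref{sign}), the function $f=h(\rho)-\langle h(\rho)\rangle$ satisfies
\[
\int_\Omega\pi f=\int_\Omega(\pi-P)f\ge\tfrac12c_0Y-CD,\qquad\|f\|_2^2\le Y .
\]
Lemma \ref{l2} and Young's inequality now give the assertion with
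\[
\varepsilon(s)=C\Big(\operatorname*{ess\,sup}_{\tau\ge s}K(\tau)+\int_s^\infty D\Big).
\]
This tends to zero by Claim 1.
\end{proof}

Suppose that $Z$ is finite, with positive points $r_j$. Choose smooth cutoffs $0\le\chi_j\le1$, equal to $1$ near $r_j$ and supported in small disjoint compact intervals $I_j\subset(0,\rho^*)$. The mass near the phase $r_j$ is $m_j(t)=\int_\Omega\rho\chi_j(\rho)$. If $G$ contains the supports of all $\chi_j'$, then (\ref{ren}) gives
\begin{equation}\label{flux}
|m_j'(t)|=\Big|\int_\Omega\rho^2\chi_j'(\rho)\dv u\Big|\le C(Y_G+D).
\end{equation}

Two more facts about equilibria will be needed.

First, suppose that equilibria $\nu_n$ converge to an equilibrium $\nu$ and that $c\le\Theta_n\le C$. Then
\begin{equation}\label{cont}
(\Theta_n,P_n)\to(\Theta,P).
\end{equation}
Indeed, $\supp\nu_n$ meets $[0,M/V]$, so $P_n$ is bounded. By (\ref{coer}) the supports lie in a fixed compact subset of $[0,\rho^*)$, and we can pass to the limit in (\ref{eq}). By (\ref{b1}) this applies to sequences in $\omega$.

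Second, let $\nu$ be regular. For $\lambda=(\Theta',P')$ near $(\Theta,P)$, the set $Z(\lambda)$ consists of $k$ positive points $r_j(\lambda)$, which are $C^1$ in $\lambda$. For $m\in\R^k$ define
\[
\Phi(\lambda,m)=\Big(\sum_j\frac{m_j}{r_j(\lambda)},\ \sum_jm_j\frac{H_0(r_j(\lambda))}{r_j(\lambda)}+c_VM\Theta'+aV\Theta'^4\Big).
\]
We have $d(1/r_j)=(p_1\,d\Theta'-dP')/(r_j^2\pi_r)$ and $d(H_0(r_j)/r_j)=-p_0\,d(1/r_j)$. So at $\nu$, with $m$ fixed,
\begin{gather*}
d\Phi_1=\sigma_1d\Theta'-\sigma_0dP',\\
d\Phi_2+P\,d\Phi_1=(c_VM+4aV\Theta^3+\Theta\sigma_2)d\Theta'-\Theta\sigma_1dP' .
\end{gather*}
Thus $\det\partial_\lambda\Phi=J\ne0$.

\begin{lemma}\label{l5}
If (N) holds, or if $\omega$ contains a regular equilibrium, then $\omega$ is a single point, and (\ref{c1}), (\ref{c2}) hold.
\end{lemma}

\begin{proof}
In the first case choose $\nu\in\omega$ with the largest number of atoms. In the second choose $\nu$ regular. Suppose that $\omega\ne\{\nu\}$.

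Let $G=\bigcup_j\supp\chi_j'$, and let $U$ be given by lemma \ref{l4}. Take any closed ball about $\nu$ that lies in $U$ and does not contain $\omega$. Choose $s_n\to\infty$ with $\nu_{s_n}\to\nu$, and let $t_n>s_n$ be the first time at which $\nu_t$ reaches the bounding sphere. By (\ref{flux}) and lemma \ref{l4}, $m_j(t_n)-m_j(s_n)\to0$. A limit point $\nu'$ of $\nu_{t_n}$ therefore satisfies
\begin{equation}\label{frozen}
\nu'\in\omega\setminus\{\nu\},\qquad\nu'(r\chi_j)=\nu(r\chi_j)\quad\text{for all }j .
\end{equation}
Shrinking the ball, we find such $\nu'$ arbitrarily close to $\nu$.

Assume (N). If $\nu'$ is close to $\nu$, it has an atom near each atom of $\nu$. By maximality it has exactly one near each, and no others. By (\ref{frozen}), the atoms near the positive atoms of $\nu$ carry the same masses as those of $\nu$, and these masses add up to $M$. So if $\nu$ has an atom at $0$, the corresponding atom of $\nu'$ is also at $0$, and $P'=0$. Otherwise the positive atoms of $\nu'$ fill the volume $V$. In both cases $\nu'$ gives a solution of (\ref{sys}) with the masses of $\nu$, and this solution determines $\nu'$. We get infinitely many solutions, contrary to (N).

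Assume that $\nu$ is regular, with mass vector $m$. By (\ref{cont}) and (\ref{frozen}), the parameters $\lambda'$ of $\nu'$ are close to $(\Theta,P)$ and satisfy $\Phi(\lambda',m)=(V,E)$. Since $J\neq0$, this forces $\lambda'=(\Theta,P)$ and $\nu'=\nu$, again a contradiction.

Thus $\nu_t\to\nu$, and (\ref{pt}) gives (\ref{c1}). Lemma \ref{l4} now shows that
\begin{equation}\label{YL1}
Y_G\in L^1(0,\infty)\quad\text{for every closed $G$ disjoint from }Z .
\end{equation}
For $\max Z<L<\rho^*$ we have $|\pi-P|\le|\pi(\rho,\Theta)-P|+C|\theta-\Theta|$ on $\{\rho<L\}$. So (\ref{c2}) follows from (\ref{c1}), (\ref{b2}) and (\ref{YL1}) with $G=[L,\rho^*]$.
\end{proof}

\begin{lemma}\label{l6}
Under the hypotheses of lemma \ref{l5}, property (\ref{c3}) holds and $\rho_\infty$ has law $r\,\nu(dr)$.
\end{lemma}

\begin{proof}
For admissible $h$, equation (\ref{ren}) reads $(\partial_t+u\cdot\nabla)h(\rho)=-\rho h'(\rho)\dv u$. Mollify $h(\rho)$ in $x$ and apply the chain rule along the paths. By (T3) the errors tend to zero in $L^1_{\rm loc}(L^2)$, while the laws of $X_t$ are bounded in $L^2$. Hence, for $\PP$-a.e.\ path,
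\[
\frac d{dt}h(\rho(t,X_t))=-\big(\rho h'(\rho)\dv u\big)(t,X_t)\quad\text{in distributions}.
\]
Suppose that $h'$ vanishes near $Z$, and let $G=\supp h'$. The integral of the modulus of the right side with respect to $dt\,d\PP$ is at most $C\int_0^\infty(Y_G+D)<\infty$. So $h(\rho(t,X_t))$ has a limit for a.e.\ path.

If $h$ itself vanishes near $Z$, this limit is zero, because $\int_0^\infty\!\int_\Omega\rho|h(\rho)|<\infty$ by (\ref{dom}) and (\ref{YL1}). Using countably many such $h$, we get $\operatorname{dist}(\rho(t,X_t),Z)\to0$. Taking $h$ equal to different constants near the different points of $Z$ then gives (\ref{c3}). Finally $\int h(\rho_\infty)\,d\PP=\lim\nu_t(rh)=\nu(rh)$ for admissible $h$.
\end{proof}

This proves Claim 2. From now on $\nu$ is regular and $\nu_t\to\nu$. The entropy makes $u$ square integrable in time, which is not enough to stop the particles. We shall show that the part of $u$ that may fail to be integrable is a material derivative.

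Fix a large $T$, and write $L^q_t=L^q(T,\infty)$ and $L^q_tB=L^q(T,\infty;B)$.

\begin{lemma}\label{l7}
There are a function $\vartheta(t)\to\Theta$, with $|\vartheta'|\le C\sqrt D$ and $\theta-\vartheta\in L^2_tL^6$, and a bounded function $w\in L^2_tL^2$, such that
\begin{equation}\label{w}
w_t+\dv(wu)=\dv u+\mathcal R,\qquad\mathcal R\in L^1_tL^1 .
\end{equation}
The equation holds on $(T,\infty)\times\R^3$ after extension by zero.
\end{lemma}

\begin{proof}
Take the intervals $I_j$ so small that $\pi_r(\cdot,\Theta)\ne0$ on them. Put $\chi=\sum_j\chi_j$, and let $G$ be the complement in $[0,\rho^*]$ of the interior of $\{\chi=1\}$. By (\ref{YL1}) and (\ref{flux}), $Y_G$ and all $m_j'$ belong to $L^1_t$.

1. Define $\vartheta>0$ by
\begin{equation}\label{vt}
c_VM\vartheta+aV\vartheta^4=E-\nu_t(\chi H_0).
\end{equation}
Then $\vartheta\to\Theta$, and $|\vartheta'|\le C\sqrt D$ by (\ref{ren}). Subtracting (\ref{vt}) from the energy identity, and using lemma \ref{l1}, (\ref{dom}) and (\ref{rad}), we find
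\[
|\vartheta-\overline\theta|\le C(\sqrt D+D+Y_G).
\]
The left side is bounded, so it lies in $L^2_t$. Hence $\theta-\vartheta\in L^2_tL^6$.

2. Let $h=\chi(\rho)\pi(\rho,\vartheta)$ and $f=h-\langle h\rangle$. Since $|\pi-h|\le C|\theta-\vartheta|+|\pi|1_{\{\rho\in G\}}$,
\[
\int_\Omega\pi f\ge\|f\|_2^2-C\|\theta-\vartheta\|_2\|f\|_2-CY_G .
\]
Lemma \ref{l2} gives $f\in L^2_tL^2$. The pair $\lambda(t)=(\vartheta,\langle h\rangle)$ tends to $(\Theta,P)$. As the roots are simple,
\begin{equation}\label{near}
|\rho-r_j(\lambda(t))|\le C|f|\quad\text{on }\{\rho\in I_j\setminus G\}.
\end{equation}

3. By (\ref{vt}) and (\ref{near}),
\[
|\Phi(\lambda(t),m(t))-(V,E)|\le C\big(\|f\|_2+|\{\rho\in G\}|\big)\in L^2_t .
\]
Since $J\ne0$, the equation $\Phi(\hat\lambda,m)=(V,E)$ has a $C^1$ solution $\hat\lambda(m)$ near the limit, and $\Phi(\cdot,m)$ is uniformly bi-Lipschitz there. Thus $\lambda(t)-\hat\lambda(m(t))\in L^2_t$. The functions $\hat r_j(t)=r_j(\hat\lambda(m(t)))$ have derivatives in $L^1_t$. Put
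\[
w=\sum_j\chi_j(\rho)\Big(1-\frac{\rho}{\hat r_j(t)}\Big).
\]
It is bounded, and it lies in $L^2_tL^2$ by (\ref{near}). Equation (\ref{ren}) gives
\[
w_t+\dv(wu)=\sum_j\Big(\chi_j-\rho\chi_j'\cdot\Big(1-\frac\rho{\hat r_j}\Big)\Big)\dv u+\sum_j\rho\chi_j\frac{\hat r_j'}{\hat r_j^2}.
\]
This is (\ref{w}) with $|\mathcal R|\le C1_{\{\rho\in G\}}|\dv u|+C\sum_j|\hat r_j'|$.
\end{proof}

\begin{lemma}\label{l8}
There are $\xi\in L^2_tH^1_0\cap L^\infty_tH^1_0$, $g\in L^1_tL^{6/5}$ and $q\in L^1_t$ with the following properties. First,
\begin{equation}\label{dec}
u=\xi_t+(u\cdot\nabla)\xi+g .
\end{equation}
Second, for $\Omega'\Subset\Omega$ and $0<\epsilon<1/2$ there is $U_\epsilon\ge0$ such that, for a.e.\ $t$ and all $x,x'\in\Omega'$ outside a null set,
\begin{equation}\label{loglip}
\begin{gathered}
\frac{|g(t,x)-g(t,x')|}{\epsilon+|x-x'|}\le U_\epsilon(t,x)+U_\epsilon(t,x'),\\
\|U_\epsilon(t)\|_1\le C(\Omega')\,q(t)\log\frac1\epsilon .
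\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
1. Put $y=\rho u/\mu(\vartheta)$. By lemma \ref{l1}, $y\in L^2_tL^{3/2}\cap L^\infty_tL^{4/3}$. Dividing the momentum equation by $\mu(\vartheta)$, we get
\begin{equation}\label{y}
y_t=\Delta u+\dv F_0+f_0+\text{a gradient},
\end{equation}
where
\[
F_0=\frac{(\mu(\theta)-\mu(\vartheta))(\nabla u+\nabla u^T)-\rho u\otimes u}{\mu(\vartheta)},\qquad f_0=\Big(\frac1{\mu(\vartheta)}\Big)'\rho u .
\]
Both lie in $L^1_tL^1$. At each time solve the Stokes problem
\[
\Delta\xi-\nabla\varpi=y,\qquad\dv\xi=w-\langle w\rangle,\qquad\xi|_{\partial\Omega}=0,\qquad\langle\varpi\rangle=0 .
\]
By (T2), $\xi$ lies in the stated spaces and $\varpi\in L^2_tL^2$.

2. For $\Psi\in L^6$ let $(W,\psi)$ solve $-\Delta W+\nabla\psi=\Psi$, $\dv W=0$, $W|_{\partial\Omega}=0$, $\langle\psi\rangle=0$. Then
\[
\int_\Omega\Psi\cdot u=\int_\Omega(\nabla W:\nabla u-\psi\dv u),\qquad\int_\Omega\Psi\cdot\xi=-\int_\Omega(y\cdot W+w\psi).
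\]
Differentiate the second identity using (\ref{y}) and (\ref{w}), and subtract the first:
\[
\frac d{dt}\int_\Omega\Psi\cdot\xi-\int_\Omega\Psi\cdot u=\int_\Omega\big(F_0:\nabla W-f_0\cdot W-wu\cdot\nabla\psi-\mathcal R\psi\big).
\]
By (T2) and the embedding $W^{1,6}\subset L^\infty$, the modulus of the right side is at most
\[
C\|\Psi\|_6\big(\|F_0\|_1+\|f_0\|_1+\|w\|_2\|u\|_6+\|\mathcal R\|_1\big).
\]
So $u-\xi_t\in L^1_tL^{6/5}$. Also $(u\cdot\nabla)\xi\in L^1_tL^{3/2}$. Hence (\ref{dec}) defines $g\in L^1_tL^{6/5}$.

3. We derive an elliptic equation for $g$. Summing over repeated indices, we have in $\Omega$
\begin{align*}
\partial_i(u_j\partial_j\xi_i)&=\partial_iu_j\,\partial_j\xi_i+\dv(wu)-w\dv u,\\
\Delta(u_j\partial_j\xi_i)&=\partial_l\big(\partial_lu_j\,\partial_j\xi_i-\dv u\,\partial_l\xi_i\big)\\
&\quad+\partial_j\big(\partial_lu_j\,\partial_l\xi_i+u_jy_i-\varpi\,\partial_iu_j\big)+\partial_i\partial_j(u_j\varpi).
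\end{align*}
For smooth $u$ these follow from the product rule and the equations for $\xi$. They extend to $u\in H^1$ by density. The first identity and (\ref{w}) give
\[
\dv g=\langle\mathcal R\rangle-\mathcal R+w\dv u-\partial_iu_j\,\partial_j\xi_i\in L^1_tL^1 .
\]
The second and (\ref{y}) give $\Delta g=\dv F_1-f_0+\text{a gradient}$, with $F_1\in L^1_tL^1$. Since $\Delta^2g=\nabla\Delta\dv g-\operatorname{curl}\operatorname{curl}\Delta g$, we conclude that for a.e.\ $t$
\[
\Delta^2g=\sum_{|\alpha|=2,3}\partial^\alpha F_\alpha\quad\text{in }\Omega,\qquad F_\alpha\in L^1_tL^1 .
\]

4. Put $q=\|g\|_1+\sum_\alpha\|F_\alpha\|_1$, and extend $F_\alpha$ by zero. A fundamental solution of $\Delta^2$ is a multiple of $|x|$. Therefore
\[
g=\sum_\alpha\mathcal K_\alpha*F_\alpha+g_0,
\]
where $|\mathcal K_\alpha|\le C|x|^{-2}$ and $|\nabla\mathcal K_\alpha|\le C|x|^{-3}$ on bounded sets, and $g_0$ is biharmonic in $\Omega$ with $\|g_0\|_1\le Cq$. By interior estimates, $g_0$ is Lipschitz on $\Omega'$ with constant $C(\Omega')q$.

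Let $k_\epsilon(x)=|x|^{-2}(\epsilon+|x|)^{-1}$. On bounded sets,
\[
\frac{|\mathcal K_\alpha(x)-\mathcal K_\alpha(x')|}{\epsilon+|x-x'|}\le C\big(k_\epsilon(x)+k_\epsilon(x')\big).
\]
To see this, assume $|x|\le|x'|$. Use the gradient bound if $|x-x'|\le|x|/2$, and the size bound otherwise. The integral of $k_\epsilon$ over a fixed ball is $O(\log\frac1\epsilon)$. So $U_\epsilon=C\sum_\alpha k_\epsilon*|F_\alpha|+C(\Omega')q$ satisfies (\ref{loglip}).
\end{proof}

\begin{lemma}\label{l9}
For $\PP$-a.e.\ path the limit $X_\infty\in\Omega$ exists. There is a Borel function $\rho_S:\Omega\to Z$ with $\rho_\infty(X)=\rho_S(X_\infty)$ a.e., and (\ref{c4}) holds.
\end{lemma}

\begin{proof}
1. \emph{The particles stop.} For integers $N>T$, let $\Gamma_N$ be the set of paths with $\rho(t,X_t)\le N$ for a.e.\ $t\ge N$. By lemma \ref{l6} these sets increase to a set of full measure. For a.e.\ $t\ge N$, the law of $X_t$ under $\PP|_{\Gamma_N}$ is at most $N\,dx$.

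Extend $\xi$ by zero and mollify it in $x$. The material derivatives of the mollifications converge to $u-g$ in $L^1_{\rm loc}(L^1)$. Hence, for a.e.\ $X\in\Gamma_N$,
\begin{equation}\label{path}
\frac d{dt}\big(X_t-\xi(t,X_t)\big)=g(t,X_t)\quad\text{on }(N,\infty).
\end{equation}
Along a.e.\ such path, $g$ is integrable, while $u$ and $\xi$ are square integrable. So $\xi(t,X_t)$ has a uniformly continuous, square integrable representative, which must tend to zero. By (\ref{path}), $X_t$ converges.

The law $\varsigma$ of $X_\infty$ is the weak limit of $\rho(t)dx$. It is absolutely continuous by (\ref{b1}), so $X_\infty\in\Omega$ a.e. We add to the definition of $\Gamma_N$ the requirement that $\operatorname{dist}(X_t,\partial\Omega)\ge1/N$ for $t\ge N$. These sets still increase to a set of full measure.

2. \emph{The phases do not mix.} Disintegrate $\PP=\int\PP_x\,d\varsigma(x)$ with respect to $X_\infty$, and put $\QQ=\int\PP_x\otimes\PP_x\,d\varsigma(x)$. Both marginals of $\QQ$ equal $\PP$, and $X_\infty=X'_\infty$ for $\QQ$-a.e.\ pair $(X,X')$. Let $\QQ_N$ be the restriction of $\QQ$ to $\Gamma_N\times\Gamma_N$.

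Write $d_t=X_t-X_t'$, and $[v]=v(t,X_t)-v(t,X'_t)$ for a field $v$. Let $\Lambda(z)=\frac12\log(1+|z|^2/\epsilon^2)$, so that $|\nabla^i\Lambda(z)|\le C(\epsilon+|z|)^{-i}$ for $i=1,2$. By (\ref{path}),
\begin{equation}\label{pair}
\frac d{dt}\Big(\Lambda(d_t)-\nabla\Lambda(d_t)\cdot[\xi]\Big)=\nabla\Lambda(d_t)\cdot[g]-\nabla^2\Lambda(d_t)[u]\cdot[\xi].
\end{equation}
The marginal bounds, (T5) and (\ref{loglip}) give, for a.e.\ $t\ge N$,
\begin{gather*}
\int|\nabla\Lambda\cdot[\xi]|\,d\QQ_N\le C_N\|\nabla\xi\|_2,\qquad
\int|\nabla\Lambda\cdot[g]|\,d\QQ_N\le C_N\,q\log\tfrac1\epsilon,\\
\int|\nabla^2\Lambda[u]\cdot[\xi]|\,d\QQ_N\le C_N\|\nabla u\|_2\|\nabla\xi\|_2 .
\end{gather*}
The first right side is bounded in time, and the third is integrable. Integrating (\ref{pair}), we obtain for a.e.\ $N<s<t$
\[
\int\Lambda(d_s)\,d\QQ_N\le\int\Lambda(d_t)\,d\QQ_N+C_N+C_N\log\frac1\epsilon\int_s^\infty q .
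\]
Let $t\to\infty$. The first term on the right vanishes, because $d_t\to0$ boundedly. Now divide by $\log\frac1\epsilon$ and let $\epsilon\to0$ along a sequence. Fatou's lemma yields
\[
\QQ_N\{X_s\ne X'_s\}\le C_N\int_s^\infty q .
\]
Where $X_s=X_s'$ we have $\rho(s,X_s)=\rho(s,X'_s)$. Letting $s\to\infty$ and then $N\to\infty$, we find that $\rho_\infty(X)=\rho_\infty(X')$ for $\QQ$-a.e.\ pair. Thus $\rho_\infty$ is $\PP_x$-a.e.\ constant for $\varsigma$-a.e.\ $x$. This defines $\rho_S$, which we extend by any phase on the remaining set.

3. \emph{Strong convergence.} Put $\Omega_j=\{\rho_S=r_j\}$. For $\phi\in C(\overline\Omega)$,
\[
\int_\Omega\chi_j(\rho)\phi\,dx=\int\frac{\chi_j(\rho(t,X_t))}{\rho(t,X_t)}\,\phi(X_t)\,d\PP\ \to\ \frac1{r_j}\int_{\Omega_j}\phi\,d\varsigma .
\]
So $\chi_j(\rho(t))$ has a weak limit that vanishes outside $\Omega_j$. These limits add up to $1$, since $\sum_j\chi_j(\rho)\to1$ in measure. The $\Omega_j$ are disjoint, so the limits are the indicators $1_{\Omega_j}$. As $0\le\chi_j\le1$, the convergence is strong in $L^1$. Together with $\nu_t\to\nu$, this gives $\rho(t)\to\rho_S$ in measure. The last term of (\ref{pt}) upgrades this to (\ref{c4}).
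\end{proof}

Theorem \ref{th1} is proved.

\subsection{Proof of proposition \ref{pr1}}

Let $\nu_n$ be equilibria with the given $M$ and $E$, and with $\liminf S[\nu_n]\ge S[\nu^*]$. From (\ref{eq}),
\begin{multline*}
\Theta^*\big(S[\nu^*]-S[\nu_n]\big)=\nu_n(H_0+\Theta^*H_1-\ell)+c_VM\Big(\Theta_n-\Theta^*-\Theta^*\log\frac{\Theta_n}{\Theta^*}\Big)\\
+aV\big(\Theta_n^4-\tfrac43\Theta^*\Theta_n^3+\tfrac13(\Theta^*)^4\big).
\end{multline*}
All three terms on the right are nonnegative, so they tend to zero. Hence $\Theta_n\to\Theta^*$. As in the proof of (\ref{cont}), the supports of $\nu_n$ stay in a compact subset of $[0,\rho^*)$. Any limit of $\nu_n$ is then carried by the two atoms of $\nu^*$ and has volume $V$ and mass $M$, so it equals $\nu^*$.

By (\ref{cont}), $P_n$ converges to the pressure of $\nu^*$. The roots, the phase masses and $J$ converge as well, so $\nu_n$ is regular for large $n$. Thus, for some $\delta>0$, all equilibria with entropy above $S[\nu^*]-\delta$ are regular. By Claim 1, every $\nu\in\omega$ has $S[\nu]\ge S(0+)$, and the result follows. \qed

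\subsection{Proof of theorem \ref{th2}}

In case 1 put $z_j=r_j$. In case 2 put $r_j=z_j^n$, where $n$ is a common denominator of the exponents. Then $\pi(r_j,\Theta)=P$ is a nontrivial polynomial equation for $z_j$ of bounded degree. This proves the first part of (N).

Since $(H_0/r)'=p_0/r^2$, the function $H_0(r_j)/r_j$ is a polynomial in $z_j$. Consider (\ref{sys}) for complex $z_j\ne0$, $\Theta\ne0$ and $P$, with $r_j\ne1/b$ in case 1. It defines a quasi-affine variety.

Suppose that this variety is infinite. Then it contains an irreducible algebraic curve. On the normalization $\Sigma$ of its projective closure, a compact connected Riemann surface, the coordinates $z_j,\Theta,P$ are meromorphic and not all constant. On $\Sigma$,
\begin{equation}\label{alt}
\text{either}\quad P\equiv0\quad\text{or}\quad\sum_jm_j/r_j\equiv V .
\end{equation}
We show that $\Theta$ and $P$ have no poles. They are then constant, and each $z_j$ takes finitely many values and so is constant too. This is the desired contradiction.

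Fix a point of $\Sigma$. Let $o(f)$ be the order of the pole of $f$ there, negative at a zero, and put $l=\max(o(\Theta),0)$.

\medskip
1. \emph{The van der Waals law.} Suppose that $\Theta$ or $P$ has a pole at the point. We claim that $o(P)>l$. This is clear if $l=0$. If $l>0$, the energy equation
\[
A\sum_jm_jr_j=c_VM\Theta+aV\Theta^4+\text{const}
\]
shows that $o(r_j)\ge l$ for some $j$. For this $j$ the quotient $r_j/(1-br_j)$ is finite at the point. Hence $o(P)=2o(r_j)>l$, as claimed.

It follows that every $r_j$ takes the value $\infty$ or $1/b$ at the point, since otherwise $o(\pi(r_j,\Theta))\le l$. As $P\not\equiv0$, the second identity in (\ref{alt}) gives $V\le bM$. This contradicts $M<\rho^*V$.

\medskip
2. \emph{Sums of powers.} If the second alternative in (\ref{alt}) holds, some $r_j$ is finite at the point. So in either alternative $o(P)\le l$, and it suffices to exclude $l>0$. Assume $l>0$. Then
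\begin{equation}\label{ord}
o(r_j)\le\frac l{\gamma-\beta}\quad\text{for all }j,
\end{equation}
since otherwise $p_0(r_j)$ would have a pole of higher order than both $\Theta p_1(r_j)$ and $P$.

If $a>0$, the energy equation and (\ref{ord}) give $4l\le(\gamma-1)l/(\gamma-\beta)$. This contradicts $4\beta<3\gamma+1$.

If $a=0$, differentiate the energy equation along $\Sigma$ and substitute $p_0(r_j)=P-\Theta p_1(r_j)$. By (\ref{alt}), $P\sum_jm_jr_j^{-2}dr_j=0$. We obtain
\[
c_VM\frac{d\Theta}\Theta=\sum_jm_j\frac{p_1(r_j)}{r_j^2}\,dr_j ,
\]
which says that the entropy is constant along the curve. The right side is $R\sum_jm_j\,dr_j/r_j$ plus the differential of a meromorphic function. Comparing residues and using (\ref{ord}) and $R\ge0$, we get
\[
c_VMl=R\sum_jm_j\,o(r_j)\le\frac{RMl}{\gamma-\beta}.
\]
This contradicts $c_V(\gamma-\beta)>R$. \qed

\section*{Appendix}

We state the standard results used above, and then justify the test functions.

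\medskip
(T1) \emph{Bogovskii operator} \cite{Ga,GHH}. There is a linear operator $\mathcal B$ on functions of zero mean such that $\dv\mathcal Bf=f$ and, for $1<q<\infty$,
\[
\|\mathcal Bf\|_{W^{1,q}_0}\le C\|f\|_q,\qquad\|\mathcal Bf\|_q\le C\|f\|_{(W^{1,q'}(\Omega))^*}.
\]
It maps $C_c^\infty(\Omega)$ functions to $C_c^\infty(\Omega)$ fields. Smooth compactly supported solenoidal fields are dense among the solenoidal fields of $W^{1,q}_0$.

(T2) \emph{Stokes problem} \cite[Ch.~IV]{Ga}. For $\Psi\in H^{-1}$ and $f\in L^2$ of zero mean, the problem $-\Delta W+\nabla\psi=\Psi$, $\dv W=f$, $W|_{\partial\Omega}=0$, $\langle\psi\rangle=0$ has a unique solution, and
\[
\|W\|_{H^1}+\|\psi\|_2\le C(\|\Psi\|_{H^{-1}}+\|f\|_2).
\]
If $f=0$ and $\Psi\in L^6$, then $\|W\|_{W^{2,6}}+\|\psi\|_{W^{1,6}}\le C\|\Psi\|_6$.

(T3) \emph{Commutator lemma} \cite[Lemma II.1]{DL}. Let $u\in L^2(0,T;H^1(\R^3))$, and let $g$ be bounded with $g_t+u\cdot\nabla g=f\in L^1(0,T;L^2)$. Then the spatial mollifications satisfy $g^\epsilon_t+u\cdot\nabla g^\epsilon\to f$ in $L^1(0,T;L^2_{\rm loc})$.

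(T4) \emph{Superposition principle} \cite[Theorem 8.2.1]{AGS}. A weakly continuous nonnegative solution of the continuity equation on a bounded time interval, with finite mass and $\iint\rho|u|^2<\infty$, is the family of time marginals of a measure on integral curves of $u$. Applying this on each interval $[n,n+1]$, and gluing the measures by conditioning on the positions at integer times, gives a flow measure.

(T5) \emph{Maximal function} (see \cite{CDL}). For $v\in H^1(\R^3)$ there is $v^\sharp\ge0$ with $\|v^\sharp\|_{L^2}\le C\|\nabla v\|_{L^2}$ such that
\[
|v(x)-v(x')|\le|x-x'|\big(v^\sharp(x)+v^\sharp(x')\big)
\]
for all $x,x'$ outside a null set.

\medskip
The pressure is assumed only to be integrable, so the test functions in lemmas \ref{l2} and \ref{l8} need justification. We claim that the momentum equation holds for every $\varphi$ with compact support in time such that
\[
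\varphi\in L^\infty(W^{1,6}_0),\qquad\varphi_t\in L^2(L^6),\qquad\dv\varphi\in L^\infty .
\]
By lemma \ref{l1}, locally in time $\rho u\in L^2(L^{3/2})$ and $\mathbb S,\ \rho u\otimes u\in L^1(L^{6/5})$.

Let $\phi\in W^{1,6}_0$ have bounded divergence. It is the sum of $\mathcal B\dv\phi$ and a solenoidal field. By (T1), it is the $W^{1,6}$ limit of fields $\phi_n\in C_c^\infty(\Omega)$ whose divergences converge boundedly a.e. So the equation holds for the product of $\phi$ with any smooth compactly supported function of time.

A time mollification of $\varphi$ is an integral of such products, so the equation holds for it by Fubini's theorem. Removing the mollification, by dominated convergence and the strong convergence of the time derivatives in $L^2(L^6)$, proves the claim.

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, {\it Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser (2005).

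\bibitem{AB} G. Andrews, J.M. Ball, {\it Asymptotic behaviour and changes of phase in one-dimensional nonlinear viscoelasticity}, J. Differential Equations {\bf 44} (1982).

\bibitem{BS} J.M. Ball, Y. \c Seng\"ul, {\it Quasistatic nonlinear viscoelasticity and gradient flows}, J. Dynam. Differential Equations {\bf 27} (2015).

\bibitem{BC} F. Bouchut, G. Crippa, {\it Lagrangian flows for vector fields with gradient given by a singular integral}, J. Hyperbolic Differ. Equ. {\bf 10} (2013).

\bibitem{BJ} D. Bresch, P.-E. Jabin, {\it Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor}, Ann. of Math. {\bf 188} (2018).

\bibitem{BJW} D. Bresch, P.-E. Jabin, F. Wang, {\it Global existence of weak solutions for compressible Navier--Stokes--Fourier equations with the truncated virial pressure law}, arXiv:2305.07149.

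\bibitem{CPSW} Y. Chen, Y. Peng, X. Shi, X. Wang, {\it Stationary phase transition states and long-time asymptotics for the Cauchy problem of compressible Navier--Stokes equations with van der Waals equation of state}, arXiv:2610.05965.

\bibitem{CDL} G. Crippa, C. De Lellis, {\it Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. {\bf 616} (2008).

\bibitem{DL} R.J. DiPerna, P.-L. Lions, {\it Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. {\bf 98} (1989).

\bibitem{D01} B. Ducomet, {\it Simplified models of quantum fluids in nuclear physics}, Math. Bohem. {\bf 126} (2001).

\bibitem{DF04} B. Ducomet, E. Feireisl, {\it On the dynamics of gaseous stars}, Arch. Ration. Mech. Anal. {\bf 174} (2004).

\bibitem{DZ} B. Ducomet, A.A. Zlotnik, {\it Stabilization for equations of one-dimensional viscous compressible heat-conducting media with nonmonotone equation of state}, arXiv:math-ph/0206005.

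\bibitem{F04} E. Feireisl, {\it On the motion of a viscous, compressible, and heat conducting fluid}, Indiana Univ. Math. J. {\bf 53} (2004).

\bibitem{FLS} E. Feireisl, Y. Lu, Y. Sun, {\it Unconditional stability of equilibria in thermally driven compressible fluids}, arXiv:2401.01494.

\bibitem{FP99} E. Feireisl, H. Petzeltov\'a, {\it Large-time behaviour of solutions to the Navier--Stokes equations of compressible flow}, Arch. Ration. Mech. Anal. {\bf 150} (1999).

\bibitem{FP07} E. Feireisl, H. Petzeltov\'a, {\it On the long-time behaviour of solutions to the Navier--Stokes--Fourier system with a time-independent driving force}, J. Dynam. Differential Equations {\bf 19} (2007).

\bibitem{FPr} E. Feireisl, D. Pra\v z\'ak, {\it Asymptotic behavior of dynamical systems in fluid mechanics}, AIMS (2010).

\bibitem{Ga} G.P. Galdi, {\it An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems}, 2nd ed., Springer (2011).

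\bibitem{GHH} M. Gei\ss ert, H. Heck, M. Hieber, {\it On the equation $\dv u=g$ and Bogovskii's operator in Sobolev spaces of negative order}, Oper. Theory Adv. Appl. {\bf 168} (2006).

\bibitem{HK} D. Hoff, M. Khodja, {\it Stability of coexisting phases for compressible van der Waals fluids}, SIAM J. Appl. Math. {\bf 53} (1993).

\bibitem{HL} L. Hsiao, T. Luo, {\it Large-time behavior of solutions to the equations of one-dimensional nonlinear thermoviscoelasticity}, Quart. Appl. Math. {\bf 56} (1998).

\bibitem{NCP} A. Novick-Cohen, R.L. Pego, {\it Stable patterns in a viscous diffusion equation}, Trans. Amer. Math. Soc. {\bf 324} (1991).

\bibitem{PP} S. Park, R.L. Pego, {\it Convergence and nonconvergence in a nonlocal gradient flow}, J. London Math. Soc. {\bf 111} (2025).

\bibitem{P87} R.L. Pego, {\it Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability}, Arch. Rational Mech. Anal. {\bf 97} (1987).

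\bibitem{RZ} R. Racke, S. Zheng, {\it Global existence and asymptotic behavior in nonlinear thermoviscoelasticity}, J. Differential Equations {\bf 134} (1997).

\bibitem{SZZ} W. Shen, S. Zheng, P. Zhu, {\it Global existence and asymptotic behavior of weak solutions to nonlinear thermoviscoelastic systems with clamped boundary conditions}, Quart. Appl. Math. {\bf 57} (1999).

\bibitem{W} S.J. Watson, {\it Navier--Stokes--Fourier system with phase transitions}, Meccanica {\bf 58} (2023).

\end{thebibliography}
\end{document}
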